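\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\ka}{\kappa}
\newcommand{\BB}{\mathcal B}\newcommand{\DD}{\mathcal D}\newcommand{\EE}{\mathcal E}\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}\newcommand{\NN}{\mathcal N}\newcommand{\PP}{\mathcal P}\newcommand{\RR}{\mathcal R}\newcommand{\UU}{\mathcal U}
\newcommand{\rr}{\mathfrak r}\newcommand{\nn}{\mathbf n}
\newtheorem*{mta}{Theorem A}\newtheorem*{mtb}{Theorem B}\newtheorem*{mtc}{Corollary C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[proposition]{Definition}
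\numberwithin{equation}{section}

\begin{document}
\title{Global controllability of the complex Ginzburg--Landau equation by a localised finite-dimensional force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quintic complex Ginzburg--Landau equation on $\T^3$, driven by seven Fourier modes multiplied by a cut-off function. Nersesyan showed that such a force controls the solution on the plateau of the cut-off. We prove that, if the damping $\gamma$ is small or zero, it approximately controls the solution on the whole torus, for every cut-off. The time needed is not bounded: away from the force, solutions grow at most at the exponential rate $\la_D/\nu-\gamma$, where $\nu$ is the viscosity and $\la_D$ is the first Dirichlet eigenvalue of the unforced region. This rate gives a sharp threshold. If $\nu\gamma>\la_D$, there is an interior bound independent of the force. If $\nu\gamma<\la_D$, the reachable set is dense for an open set of initial states.
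\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We consider the complex Ginzburg--Landau (CGL) equation
\begin{equation}\label{cgl}
\p_tu-(\nu+i)\Delta u+\gamma u+i|u|^4u=f(t,x),\qquad u(0)=u_0,
\end{equation}
on $\T^3=\R^3/2\pi\Z^3$, with $\nu>0$ and $\gamma\ge0$. A positive coefficient in front of the nonlinearity can be removed by rescaling $u$. The forces of interest are
\begin{equation}\label{force}
f=\chi(x)\eta(t,x),\qquad \eta(t)\in\HH=\operatorname{span}_\C\{1,\cos x_j,\sin x_j:j=1,2,3\},
\end{equation}
where $\chi\ge0$ is smooth and $\omega=\{\chi>0\}$ is non-empty.

Nersesyan \cite{N} proved that these forces approximately control the restriction of $u$ to the interior of the set $\{\chi=\max\chi\}$, and that the corresponding random forces give exponential mixing. Control on the rest of the torus is ruled out there by reference to the obstruction of \cite{H,DR}: for the heat equation with a power absorption, solutions obey a bound away from $\omega$ that does not depend on the control. Our first result shows that, for weak damping, there is no such obstruction when the time is free.

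\begin{mta}
For any $\nu>0$ and any $\chi$ as above, there is $\gamma_0>0$ with the following property. If $0\le\gamma<\gamma_0$, then for any $u_0,u_1\in H^3$ and $\e>0$ there are $T>0$ and $\eta\in L^2(0,T;\HH)$ such that the solution of \eqref{cgl}, \eqref{force} satisfies
$$\|u(T)-u_1\|_{H^3(\T^3)}<\e .$$
\end{mta}

Both the free time and a restriction on $\gamma$ are necessary. Let $\RR(u_0)$ be the closure in $H^3$ of the set of states reached from $u_0$, at all positive times, with forces \eqref{force}. Put $e(u)=\frac12|\nabla u|^2+\frac16|u|^6$ and $\mathscr H(u)=\int_{\T^3}e(u)$.

\begin{mtb}
Let $\omega$ be a smooth open set such that $D=\T^3\setminus\overline\omega$ is non-empty and connected. Let $\la_D$ be the first Dirichlet eigenvalue of $-\Delta$ in $D$, and let
$$\sigma_*=\la_D/\nu-\gamma .$$
\begin{enumerate}
\item[(i)] For any $\sigma>\sigma_*$ and any compact $K\subset D$, there is $C$ such that
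\begin{equation}\label{bound}
\int_Ke(u(t))\,dx\le C+Ce^{6\sigma t}\bigl(1+\mathscr H(u_0)\bigr),\qquad t\ge0,
\end{equation}
for all $u_0\in H^3$ and all $f\in L^2_{\rm loc}(\R_+;H^3)$ vanishing in $D$. Hence the states reached from $u_0$ within a given time form a nowhere dense set. If $\nu\gamma>\la_D$, then $\RR(u_0)$ is nowhere dense for every $u_0$.
\item[(ii)] If $\nu\gamma<\la_D$, then $\RR(u_0)=H^3$ for all $u_0$ in an open set containing all large positive constants. Moreover, for any $\sigma\in(0,\sigma_*)$ there is a solution, with force supported in $\omega$, such that $|u(t,x)|\ge e^{\sigma t}$ on $\R_+\times\T^3$.
\end{enumerate}
\end{mtb}

We do not treat the case $\nu\gamma=\la_D$, and we do not claim that one can take $\gamma_0=\la_D/\nu$.

These theorems also describe the stationary measures of \cite{N}. Let $\gamma>0$, let $\{\chi=\max\chi\}$ have non-empty interior, and let $\eta$ be the $\HH$-valued Haar noise of that paper, whose independent coefficients have a compactly supported Lipschitz density that is positive at zero. By Theorem~A in \cite{N}, for each $b>0$ the equation with $f=b\chi\eta$, taken at integer times, has a unique stationary measure $\mu_b$ on $H^1$, and this measure is mixing.

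\begin{mtc}
If $\gamma<\gamma_0$, then any non-empty open subset of $H^1$ has positive $\mu_b$-measure for all large $b$. If $\omega$ is as in Theorem~B and $\nu\gamma>\la_D$, then for any compact $K\subset D$ we have $\int_Ke(u)\le C$ for $\mu_b$-almost every $u$, with $C$ independent of $b$.
\end{mtc}

The classical results on global approximate controllability of parabolic equations by localised forces require a Lipschitz or weakly superlinear nonlinearity \cite{FPZ,FZ}. For stronger nonlinearities, Coron and Tr\'elat \cite{CT} obtained large-time controllability along paths of steady states. For the CGL equation, null controllability is studied in \cite{RZ,XZ} and bilinear controllability in \cite{ZZ}. Global controllability by localised forces has recently been proved for the Navier--Stokes system \cite{BDP} and the nonlinear Schr\"odinger equation \cite{NLS}. Those results hold in small time, which Theorem~B excludes here.

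Let us describe the mechanism. When $|u|$ is large, the nonlinearity acts as a pressure that keeps the modulus almost independent of $x$. If the modulus varies like $e^{\sigma t}$, then the phase $\theta$ satisfies, to leading order,
$$\Delta\theta+\nu|\nabla\theta|^2+\gamma+\sigma=0\quad\text{in }D .$$
The Cole--Hopf transform $\psi=e^{\nu\theta}$ is then a positive solution of $\Delta\psi+\nu(\gamma+\sigma)\psi=0$. So the amplitude can grow at any rate below $\sigma_*$, and it can decay arbitrarily fast. We first raise the amplitude and then bring it down very quickly. During the descent, an instability amplifies a small perturbation, chosen so that it leaves the target behind. The main difficulty is to construct the descent with estimates uniform in its speed, since the phase must have critical points in $D$ when $\omega$ is small.

Several ideas come from earlier work. Passing through a large auxiliary trajectory is Coron's return method \cite{C}, and the slow deformations resemble those of \cite{CT}. The reduction to finitely many modes uses the Agrachev--Sarychev method \cite{AS} in the form of \cite{GHM,N}. The descent is built by Borel--Laplace summation, as in \cite{Co,CoT}, and is completed by Grenier's scheme \cite{G}. Approximating an arbitrary state by solutions defined for all negative times is the theme of the Bardos--Tartar problem for the Navier--Stokes system \cite{BT,CFKM,BLT}; we use no results from those papers.

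Section~\ref{S1} contains two preliminary controllability properties, and Section~\ref{S2} proves \eqref{bound}. Section~\ref{S3} deals with large amplitudes. The descent is constructed in Section~\ref{S4}. In Section~\ref{S5} we identify what it leaves behind and complete the proofs.

\subsubsection*{Notation}
We write $H^s=H^s(\T^3;\C)$, and $S_t$ is the flow of \eqref{cgl} with $f=0$. A function is \emph{localised} if it vanishes for $x$ outside a compact subset of $\omega$ independent of time. A force is \emph{admissible} if it is localised and locally square integrable in time with values in $H^3$. The product $\nabla v\cdot\nabla v$ is bilinear. The symbol $O(\La^{-\infty})$ means $O(\La^{-n})$ for every $n$. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{S1}

Solutions of \eqref{cgl} satisfy
\begin{equation}\label{energy}
\tfrac d{dt}\mathscr H(u)+\nu\|\Delta u\|_{L^2}^2\le C\bigl(1+\mathscr H(u)\bigr)\|f\|_{H^1}.
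\end{equation}
By Agmon's inequality $\|u\|_{L^\infty}^4\le C\|u\|_{H^1}^2\|u\|_{H^2}^2$, the function $\|u\|_{L^\infty}^4$ is locally integrable in time. Hence the problem is globally well-posed in $H^3$, with smooth dependence on $(u_0,f,\gamma)$. In particular,
\begin{equation}\label{trans}
v\in\RR(u_0)\quad\Longrightarrow\quad\RR(v)\subset\RR(u_0).
\end{equation}
By local theory and parabolic smoothing, $S_t:L^\infty\to H^3$ is continuous for $t>0$.

\begin{proposition}\label{P:red}
The set $\RR(u_0)$ contains $u_0+\zeta$ for any localised $\zeta\in H^3$. It also contains any state reached from $u_0$ with an admissible force.
\end{proposition}

\begin{proof}
We use two limits in $H^3$, valid as $\delta\to0^+$ for smooth $u,\eta,\zeta$; see Proposition~3.10 in \cite{N}. The solution issued from $u$ with force $\delta^{-1}\chi\eta$ tends at time $\delta$ to $u+\chi\eta$, and
$$S_\delta(u+\delta^{-1/5}\zeta)-\delta^{-1/5}\zeta\to u-i|\zeta|^4\zeta .$$
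Let $\mathcal J$ be the set of $\zeta\in H^3$ such that, for all $u\in H^3$ and $a\in\C$, the state $u+a\zeta$ can be approached from $u$ in arbitrarily short time with forces \eqref{force}. It is a closed subspace, and by smoothing it suffices to test smooth $u$. The two limits show that $\chi\HH\subset\mathcal J$, and that $\zeta^5\in\mathcal J$ for real smooth $\zeta\in\mathcal J$. By polarisation, $\mathcal J$ contains the product of any five such functions. So, for a trigonometric polynomial $P$, we have $\chi^nP\in\mathcal J$ for all large $n\equiv1\pmod4$.

A smooth function $F$ on $\R_+$ that vanishes near zero can be written as $F(r)=r^nF_1(r^4)$ with $F_1$ smooth. Approximating $F_1$ by polynomials in $C^3$, we get $F(\chi)P\in\mathcal J$. Given a localised $\zeta$, choose $F$ with $F(\chi)\zeta=\zeta$ and let $P\to\zeta$. This gives $\zeta\in\mathcal J$.

Finally, replace an admissible force $f$ by the jumps $\int_{t_{j-1}}^{t_j}f\,dt$ at the points $t_j$ of a fine partition. Its Duhamel term changes by $o(1)$ in $L^\infty(0,T;H^3)$, and hence so does the solution. The second assertion now follows from the first and \eqref{trans}.
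\end{proof}

\begin{proposition}\label{P:const}
Let $u_0\in H^3$. If $\gamma>0$, then $0\in\RR(u_0)$. If $\gamma=0$, then $\RR(u_0)$ contains every constant $A\ge0$.
\end{proposition}

\begin{proof}
By \eqref{energy}, $S_tu_0$ converges in $H^2$ to a constant along a sequence $t\to\infty$, and the constant is zero if $\gamma>0$. Applying $S_1$, we obtain convergence in $H^3$.

Let $\gamma=0$. The free flow rotates every non-zero constant. By \eqref{trans} and connectedness, it suffices to show that $A\in\RR(A')$ for all $A,A'\ge0$ near a given $A_*\ge0$. We use the squeezing argument of \cite{S}. Let $\Psi(u,f)$ be the time-one map, for forces supported in a fixed closed ball in $\omega$. At $(A_*,0)$, the operator $D_u\Psi$ is compact and $D_f\Psi$ has dense range. Indeed, after removing the rotation, the adjoint equation is a parabolic system with constant coefficients. Its solutions are analytic in $x$, so they vanish if they vanish on the ball.

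Thus there is a finite-rank operator $\Phi$ with $\|D_u\Psi+D_f\Psi\,\Phi\|\le1/4$. For $u$ and $A$ near $A_*$, we get
$$\|\Psi(u,\Phi(u-A))-e^{-iA^4}A\|_{H^3}\le\tfrac12\|u-A\|_{H^3}.$$
Iterating this and using phase invariance, we see that $\RR(A')$ contains a constant of modulus $A$. Hence it contains $A$.
\end{proof}

\section{An estimate outside the control region}\label{S2}

Put $\rho=|u|^2$ and $J=\Im(\bar u\nabla u)$. Let $\Phi\ge0$ be smooth, with $f=0$ on its support. Integration by parts gives
\begin{multline}\label{locen}
\frac d{dt}\int\Phi e(u)+\nu\int\Phi\bigl(|\Delta u|^2+\rho^2|\nabla u|^2+\rho|\nabla\rho|^2\bigr)\\
\le\int\Bigl(\rho^2\nabla\Phi\cdot J+\bigl(\tfrac\nu6\Delta\Phi-\gamma\Phi\bigr)\rho^3+(1+\nu)|\nabla\Phi||\nabla u||\Delta u|\Bigr)
\end{multline}
and
\begin{multline}\label{mom}
\frac d{dt}\int\nabla\Phi\cdot J=\Im\int\p_t\bar u\,(2\nabla\Phi\cdot\nabla u+u\Delta\Phi)\\
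=\frac23\int\rho^3\Delta\Phi+O\Bigl(\int(|\Delta u|+|u|)(|\nabla\Phi||\nabla u|+|\Delta\Phi||u|)\Bigr).
\end{multline}

\begin{proof}[Proof of Theorem B(i)]
{\it Step 1. The weight.} Fix $\sigma'\in(\sigma_*,\sigma)$. Let $\varphi>0$ be the first Dirichlet eigenfunction in $D$, and let $\psi=\varphi e^{-\delta/\varphi}$, extended by zero. In $D$,
$$-\Delta\psi/\psi=\la_D+\la_D\delta/\varphi-\delta^2|\nabla\varphi|^2/\varphi^4 .$$
Near $\p D$ we have $|\nabla\varphi|\ge c$ by Hopf's lemma, so the last two terms add up to at most $C\varphi^2$, uniformly in $\delta$. Away from $\p D$ they are $O(\delta)$. Thus $-\Delta\psi\le\nu(\gamma+\sigma')\psi$ for small $\delta$. With $\Phi=\psi^2$, we obtain
$$|\nabla\psi|^2\le\tfrac12\Delta\Phi+\nu(\gamma+\sigma')\Phi .$$
Moreover, every derivative of $\Phi^a$ is $O(\Phi^{a'})$ when $0<a'<a$.

{\it Step 2. A Lyapunov functional.} We have
$$\rho^2\nabla\Phi\cdot J\le\nu\Phi\rho^2|\nabla u|^2+\nu^{-1}|\nabla\psi|^2\rho^3 .$$
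Consider
$$\mathcal F=\int\Phi e(u)-\frac{3+\nu^2}{4\nu}\int\nabla\Phi\cdot J .$$
When \eqref{locen} and \eqref{mom} are combined, the terms with $\rho^3\Delta\Phi$ cancel. We are left with
$$\mathcal F'+\frac\nu2\int\Phi|\Delta u|^2\le6\sigma'\int\Phi e(u)+C\int\Phi^{3/4}(|\nabla u|^2+\rho).$$
For any $\e>0$, integration by parts and Young's inequality give
$$\int\Phi^{3/4}|\nabla u|^2\le\e\int\Phi|\Delta u|^2+C_\e\int\Phi^{1/2}\rho,\qquad\int\Phi^{1/2}\rho\le\e\int\Phi\rho^3+C_\e .$$
Similarly, $|\mathcal F-\int\Phi e(u)|\le\e\int\Phi e(u)+C_\e$. Therefore $\mathcal F'\le6\sigma\mathcal F+C$. Decreasing $\sigma$, we may assume that $\sigma\ne0$, and \eqref{bound} follows. The remaining assertions hold because $\{u:\int_Ke(u)\le C\}$ is closed and nowhere dense in $L^2$, and because of the following smoothing remark for $H^3$.

Estimate \eqref{bound} bounds $u(t)$ in $H^1_{\rm loc}(D)$ on bounded time intervals, and for all times if $\sigma_*<0$. By \eqref{locen} and Agmon's inequality, $u$ is then bounded in $L^4_tL^\infty_x$ on compact subsets of $D$ and unit time intervals. The Duhamel estimate \eqref{duh} below and interior regularity give bounds for $u(t)$ in $H^4_{\rm loc}(D)$ for $t\ge t_0>0$, and show that $u(t)\to u_0$ in $L^2_{\rm loc}(D)$ as $t\to0$, uniformly in $f$. If the closure of the reached states contained a ball of $H^3$, it would contain a smaller ball at positive $L^2(K)$-distance from $u_0$, for some ball $K\subset D$. That smaller ball would be bounded in $H^4(K)$, which is impossible.
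\end{proof}

\section{Controllability at large amplitude}\label{S3}

In Sections~\ref{S3} and~\ref{S4}, the set $\omega$ is as in Theorem~B and $\sigma_*>0$. By Proposition~\ref{P:red}, we may use any admissible force.

\subsection{Profiles}

\begin{definition}
A \emph{profile} consists of smooth real functions $\sigma(t)$, $\theta(t,x)$, $\zeta(t,x)$, $h(t,x)$, independent of $t$ near $+\infty$ and near $-\infty$, such that $\zeta\ge0$, $\zeta(t,\cdot)\not\equiv0$ for all $t$, and the functions
$$\zeta,\qquad\Delta\theta+\nu|\nabla\theta|^2+\gamma+\sigma,\qquad h-(\nu+\nu^{-1})\Delta\theta+\p_t\theta$$
are localised. We call $\sigma$ the \emph{rate}. A profile is \emph{stationary} if it does not depend on $t$.
\end{definition}

\begin{lemma}\label{L:join}
Every $\sigma<\sigma_*$ is the rate of a stationary profile. Given two stationary profiles with rates below $\sigma_*$, there is a profile equal to the first for $t\le0$ and to the second for $t\ge1$.
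\end{lemma}

\begin{proof}
Take a smooth domain $G\supset\overline D$ so close to $D$ that its first Dirichlet eigenvalue exceeds the numbers $\nu(\gamma+\sigma)$ in question. Then the equation $\Delta\psi+\nu(\gamma+\sigma)\psi=0$ in $G$ has a unique solution for any positive boundary data, and this solution is positive. Extending $\theta=\nu^{-1}\log\psi$ to $\T^3$ proves the first assertion.

For the second, shrink $G$ so that the given localised functions vanish on $\overline G$. Interpolate $\sigma$ and the boundary values of $e^{\nu\theta}$ by convex combinations depending smoothly on $t$. Solve in $G$ and extend by a fixed linear extension operator. The remaining discrepancies in $\theta$, $\zeta$, and $h$ at the two ends are localised, and we interpolate them in the same way.
\end{proof}

Given a profile, let $A(t)>0$ and $\Theta(t)$ satisfy
$$A'=\sigma A,\qquad\Theta'=-\La+(\gamma+\sigma)/\nu,\qquad\La=A^4 .$$
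We look for solutions of the form
\begin{equation}\label{ansatz}
u=A\exp(i\Theta+i\theta+v).
\end{equation}
Put $\LL=\Delta+2\nu\nabla\theta\cdot\nabla-\zeta$ and $\BB=2(1+\nu^2)\nabla\theta\cdot\nabla$. The operator $-\LL$ is self-adjoint and positive definite for the scalar product $(f,g)=\Re\int f\bar g\,e^{2\nu\theta}dx$. By substitution, $u$ solves \eqref{cgl} with a localised force if and only if
\begin{equation}\label{P}
\PP(v):=\p_tv-(\nu+i)(\LL v+\nabla v\cdot\nabla v)+\BB v+i\La(e^{4\Re v}-1)-ih
\end{equation}
is localised. The force is admissible if, in addition, $v$ and $\PP(v)$ are continuous with values in $H^3$.

The equation $\PP(v)=0$ has a unique formal solution $\sum_{n\ge1}\La^{-n}V_n(t,x)$. Indeed, its imaginary part at order $\La^{1-n}$ gives $4\Re V_n$ in terms of $V_1,\dots,V_{n-1}$, and its real part at order $\La^{-n}$ then gives $\LL\Im V_n$. This construction is local in time. By Borel's lemma, the series has a smooth asymptotic sum $V=V(t,x,\La^{-1})$. For $\La\ge1$ it satisfies
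$$V=O(\La^{-1}),\qquad\PP(V)=O(\La^{-\infty})$$
in every $C^k$, uniformly in $t$. We choose it to vanish at times when all the $V_n$ vanish, and call it the \emph{approximate solution} of the profile.

\subsection{Stabilisation}

Let $V$ be any function, continuous in $H^3$, with $\|V\|_{H^3}\le M\La^{-1}$, and let $\PP(V)-\rr$ be localised. We define $z=\alpha+i\beta$ by the equation
\begin{equation}\label{z}
\PP(V+z)-\PP(V)=-\rr-\La^{1/2}\zeta\alpha ,
\end{equation}
which is locally well-posed in $H^3$. Then $\PP(V+z)$ is localised. Set
$$\EE=4\La(\alpha,\alpha)-(\LL z,z),\qquad\NN=\EE+\La^{-6}\|z\|_{H^3}^2 .$$

\begin{lemma}\label{L:stab}
There are $C$ and $\La_*$, depending on the profile and on $M$, such that
\begin{equation}\label{N1}
\NN'\le C\NN+C\La\|\rr\|_{H^2}^2
\end{equation}
as long as $\La\ge\La_*$ and $\NN\le\La^{-8}$. If the profile is stationary, then for any $b>0$ there are $\La_b$ and a functional $\NN_b$ such that, for $\La\ge\La_b$ and $\NN\le\La^{-8}$,
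\begin{equation}\label{N2}
\NN/2\le\NN_b\le2\NN,\qquad\NN_b'\le-b\NN_b+C_b\La\|\rr\|_{H^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. Energy estimate.} Since $\|z\|_{H^3}\le\La^{-1}$, Eq.~\eqref{z} can be written as
\begin{align*}
\p_t\alpha&=\nu\LL\alpha-\LL\beta-\BB\alpha-\La^{1/2}\zeta\alpha+\Re F,\\
\p_t\beta&=\nu\LL\beta+\LL\alpha-\BB\beta-4\La\alpha+\Im F,
\end{align*}
where $\|F\|_{L^2}\le C\La^{-1/2}\EE^{1/2}+\|\rr\|_{L^2}$. Multiply these equations by $4\La\alpha-\LL\alpha$ and $-\LL\beta$. The terms $4\La(\alpha,\LL\beta)$ cancel, and so do the terms $(\LL\alpha,\LL\beta)$. Young's inequality gives
$$\EE'+c\bigl(\La\|\alpha\|_{H^1}^2+\|z\|_{H^2}^2+\La^{3/2}\|\zeta\alpha\|_{L^2}^2\bigr)\le C\EE+C\La\|\rr\|_{L^2}^2 .$$
We also have $\|\p_tz-(\nu+i)\Delta z\|_{H^2}\le C\La\|z\|_{H^3}+\|\rr\|_{H^2}$. Using $\|z\|_{H^3}\le\|z\|_{H^1}^{1/3}\|z\|_{H^4}^{2/3}$, we obtain
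$$\tfrac d{dt}\|z\|_{H^3}^2+\La^2\|z\|_{H^3}^2\le C\La^6\EE+C\|\rr\|_{H^2}^2 .$$
Together these give
\begin{equation}\label{N0}
\NN'+c\DD\le C\NN+C\La\|\rr\|_{H^2}^2,
\end{equation}
where $\DD=\La\|\alpha\|_{H^1}^2+\|z\|_{H^2}^2+\La^{3/2}\|\zeta\alpha\|_{L^2}^2+\La^{-4}\|z\|_{H^3}^2$. This proves \eqref{N1}.

{\it Step 2. Low modes.} Let the profile be stationary, and put $\Omega=2\La^{1/2}$ and $a=\Omega\alpha$. Up to errors $O(\EE^{1/2}+\Omega\|\rr\|_{L^2})$ in $H^{-2}$,
$$\p_ta=-\Omega\LL\beta-\tfrac12\Omega\zeta a,\qquad\p_t\beta=-\Omega a .$$
Let $e_j$ be an orthonormal eigenbasis of $-\LL$, with non-decreasing eigenvalues $\mu_j$. By elliptic unique continuation, the form $(\zeta\,\cdot,\cdot)$ is positive definite on each eigenspace. So the Fredholm alternative gives smooth real $g_j,\phi_j$ with $e_j=\zeta g_j-(\LL+\mu_j)\phi_j$. With $a_j=(a,e_j)$ and $\beta_j=(\beta,e_j)$, set
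$$Q_j=a_j\beta_j+2\mu_j\beta_j(a,\phi_j)+2a_j(\beta,\LL\phi_j).$$
Then $Q_j=O(\EE)$, and differentiation gives
$$(\Omega^{-1}Q_j)'=a_j^2+\mu_j\beta_j^2+O\bigl(\EE^{1/2}(\|\zeta a\|_{L^2}+\|\rr\|_{L^2})+\Omega^{-1}\EE\bigr).$$
Moreover, $\|\zeta a\|_{L^2}^2\le4\La^{-1/2}\DD$ and
$$\NN\le\sum_{j\le n}(a_j^2+\mu_j\beta_j^2)+C(\mu_n^{-1}+\La^{-1})\DD .$$
Take $\NN_b=\NN-(2b+C+1)\Omega^{-1}\sum_{j\le n}Q_j$, with $C$ from \eqref{N0}. Choosing first $n$ and then $\La_b$ large, we obtain \eqref{N2}.
\end{proof}

\subsection{Ascent and descent}

Fix $\sigma_+\in(0,\sigma_*)$. By Lemma~\ref{L:join}, there is a profile with $\theta=h=0$ and $\sigma=-\gamma$ for $t\le0$ that is stationary with rate $\sigma_+$ for $t\ge1$. Let $V$ be its approximate solution, which vanishes at $t=0$. Take $\Theta(0)=0$.

\begin{proposition}\label{P:up}
There is an open set $\UU\subset H^3$, containing all large positive constants, with the following property. For any $u_0\in\UU$ there are $A(0)$ and an admissible force for which the solution has the form \eqref{ansatz}, with $\|v-V\|_{H^3}=O(\La^{-\infty})$ as $t\to+\infty$. If $\gamma+\sigma_+=2\la_D/(3\nu)$, the same $\UU$ serves for all $\gamma\in[0,\la_D/(3\nu)]$.
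\end{proposition}

\begin{proof}
Solve \eqref{z} with $\rr=\PP(V)$ and $z(0)=\log(u_0/A(0))$, where $A(0)$ is large. The inequality $\La^{10}\NN<1$ holds at $t=0$ for $u_0$ in a neighbourhood of $A(0)$. Let $\UU$ be the union of these neighbourhoods. Apply \eqref{N1} on $[0,1]$, and then \eqref{N2} with $b=40\sigma_++1$. We get $\NN\le C\La^{-10}$, with $C$ independent of $A(0)$, as long as $\NN\le\La^{-8}$. So this bound persists and the solution is global. For any $n$, inequality \eqref{N2} with $b=4n\sigma_++1$ applies for large $t$ and gives $\NN=O(\La^{-n})$.

For the last assertion, keep $\theta,\zeta,h$, and $\gamma+\sigma$ fixed as $\gamma$ varies. The $V_n$ are then polynomials in $\gamma$, and all the estimates are uniform.
\end{proof}

\begin{definition}
A \emph{descending trajectory} is a solution $u^*$ of \eqref{cgl} on a half-line $(-\infty,t_0]$, with an admissible force, that has the form \eqref{ansatz} for a stationary profile of negative rate. We require that $v$ differ from the approximate solution by $O(\La^{-\infty})$ in $H^3$ as $t\to-\infty$.
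\end{definition}

\begin{proposition}\label{P:down}
If $u_0\in\UU$, then $\RR(u_0)$ contains every value of every descending trajectory.
\end{proposition}

\begin{proof}
Denote the data of $u^*$ by $A^*,\Theta^*,v^*$. Follow the solution of Proposition~\ref{P:up} up to a large time $T$. On $[T,T+1]$, use the translate of a fixed profile joining the profile of rate $\sigma_+$ to that of $u^*$, and solve \eqref{z} around its approximate solution. At $T$ and at $T+1$, the formal series of the adjacent profiles coincide. By \eqref{N1}, we reach at time $T+1$ a state \eqref{ansatz} with parameters $A_T,\Theta_T$, in which $v$ is $O(A_T^{-\infty})$-close to the approximate solution of the last profile.

The parameters are continuous in $T$, with $A_T\to\infty$ and $\Theta_T\to-\infty$. Define $t_T$ by $A^*(t_T)=A_T$. Then $t_T\to-\infty$ and $\Theta^*(t_T)\to+\infty$. Hence $\Theta_T-\Theta^*(t_T)\in2\pi\Z$ along a sequence $T\to\infty$.

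For such $T$, relabel the time $T+1$ as $t_T$, and continue by solving \eqref{z} with $V=v^*$ and $\rr=0$. We have $\NN(t_T)=O(A_T^{-\infty})$, whereas $e^{C|t_T|}$ is bounded by a fixed power of $A_T$. Thus \eqref{N1} applies up to any fixed, sufficiently negative time $t$, and $\NN(t)\to0$ as $T\to\infty$. It follows that $u^*(t)\in\RR(u_0)$. The later values are reached by following $u^*$.
\end{proof}

\section{Construction of descending trajectories}\label{S4}

We may assume that $0\in\omega$. Fix a smooth function $\chi_0$ on $\T^3$ that vanishes near $0$ and is such that $1-\chi_0$ is localised. For large $\ka$, we rescale:
$$y=\ka x,\qquad s=\ka^2t,\qquad u=\ka^{1/2}U .$$
The equation and the definitions of Section~\ref{S3} keep their form, with $\gamma$ replaced by $\gamma\ka^{-2}$, on the torus $\R^3/\Gamma$, where $\Gamma=2\pi\ka\Z^3$. \emph{In this section and the next, constants do not depend on $\ka$ unless stated otherwise.}

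\subsection{The profile and its resolvent}

Let $\psi_0>0$ be smooth, equal to $e^{-\nu|y|}/|y|$ for $|y|\ge1$, and such that $(\nu^2-\Delta)\psi_0\ge0$. Such a function is obtained by convolution with a radial bump. Set
$$\psi=\sum_{m\in\Gamma}\psi_0(\cdot-m),\quad\theta=\frac{\log\psi}\nu,\quad\zeta=\nu^2-\frac{\Delta\psi}\psi,\quad h=(\nu+\nu^{-1})\chi_0(y/\ka)\Delta\theta .$$
This is a stationary profile with rate $-q/2$, where $q=2\nu+2\gamma\ka^{-2}$, and
$$\LL=\psi^{-1}(\Delta-\nu^2)\psi .$$
With $\tau=e^{-qs}$, we take $\La=q^2\tau^2/4$ and $\Theta=q\tau^2/8-s$.

Let $Q=[-\pi\ka,\pi\ka]^3$, and let $d(y)$ be the distance from $y$ to $\p Q+\Gamma$. Put
$$w=e^{-\nu d/16},\qquad W=w+\ka^{-1},\qquad\langle y\rangle=1+\operatorname{dist}(y,\Gamma).$$
For $y\in Q$, let $d_m=|y-m|_\infty-\pi\ka$, so that $d_0=-d(y)$ and $d_m\ge d(y)$ for $m\ne0$. For $m\ne0$ we have $|y-m|^2-|y|^2\ge d_m(2\pi\ka+d_m)$, and hence $|y-m|-|y|\ge d_m/2$. Therefore
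\begin{equation}\label{images}
\sum_{m\ne0}\frac{\psi_0(y-m)}{\psi(y)}\,\frac{|y-m|}\ka\,e^{\nu d_m/16}\le Cw(y),\qquad y\in Q .
\end{equation}
In particular, $\theta=\nu^{-1}\log\psi_0+O(w)$ in $Q$, with all derivatives. So $\nabla\theta=O(1)$ and $h=O(W)$ with all derivatives, and
\begin{equation}\label{theta}
\zeta+|\Delta\theta|+\bigl||\nabla\theta|^2-1\bigr|\le C(w+\langle y\rangle^{-1}).
\end{equation}

Let $\la$ range over a bounded set on which $k=\sqrt{\nu^2+\la^2}$ satisfies $\Re k\ge\nu$. Write
$$R_\la=(\la^2-\LL)^{-1},\qquad\mu=\Re k-\nu+\ka^{-1},\qquad\nabla_\la=\nabla-(k-\nu)\nabla\theta .$$

\begin{lemma}\label{L:res}
Let $\phi=R_\la f$. If $|f|\le w$, then $|\phi|+|\nabla\phi|\le Cw$. If $|f|\le1$, then
$$|\phi|\le C\min(\mu^{-1},\langle y\rangle),\qquad|\nabla_\la\phi|\le C(\mu^{-1/2}+\mu^{-1}w).$$
\end{lemma}

\begin{proof}
Let $y\in Q$, and write $y'=y+r\nn$ with $|\nn|=1$. Then
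$$\phi(y)=\sum_{m\in\Gamma}\int_{\R^3}\frac{e^{-kr}}{4\pi r}\,\frac{\psi_0(y'-m)}{\psi(y)}\,f(y')\,dy'.$$
Applying $\nabla_\la$ multiplies the kernel by $k(\nn-\nabla\theta(y))+\nn/r$.

Fix $m$, and put $\varrho=|y-m|$. If $\varrho<1$, the kernel is $O(e^{-2\nu r}/r)$, and this term satisfies all the bounds. If $\varrho\ge1$, put $\nn_m=(m-y)/\varrho$ and $\ell=r+|y'-m|-\varrho\ge0$. After integration over the angle around $\nn_m$, we have $dy'=2\pi r|y'-m|\varrho^{-1}dr\,d\ell$. So the kernel is dominated by the measure
\begin{equation}\label{meas}
C\,\frac{\psi_0(y-m)}{\psi(y)}\,e^{-(\Re k-\nu)r-\nu\ell}\,dr\,d\ell,\qquad\ell/2\le r\le\varrho+\ell/2 .
\end{equation}
The law of cosines gives $|\nn-\nn_m|^2\le2\ell/r$.

Let $|f|\le1$. By \eqref{images}, the terms with $m\ne0$ contribute at most $Cw/\mu$ to $\phi$ and to $\nabla_\la\phi$, and $w/\mu\le\ka w\le C\langle y\rangle$. For $m=0$, the mass of \eqref{meas} is at most $C\min(\mu^{-1},\varrho)$. Furthermore,
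$$|\nn-\nabla\theta(y)|\le\sqrt{2\ell/r}+C(w+\varrho^{-1}),$$
and the integral of $\sqrt{\ell/r}+1/r$ against \eqref{meas} is at most $C\mu^{-1/2}$. This proves the second assertion.

For the first, write $y'-m=(1-r/\varrho)(y-m)+r(\nn-\nn_m)$. This gives
$$|y'-m|_\infty\le|y-m|_\infty-r/\sqrt3+\ell+\sqrt{2\ell r}\le|y-m|_\infty-r/2+8\ell .$$
Since $d(y')\ge\pi\ka-|y'-m|_\infty$, we get $w(y')\le e^{\nu d_m/16}e^{-\nu r/32+\nu\ell/2}$. It remains to integrate $(1+1/r)w(y')$ against \eqref{meas} and to use \eqref{images}.
\end{proof}

For $n\ge3$, we use the norms
$$|f|_W=\sup\frac{|f|}W,\qquad\|f\|_n=\sup_y\frac{\|f\|_{H^n(B(y,1))}}{W(y)},\qquad[f]=\|f\|_n+\sup\frac{|f|}{W^2}.$$
Note that $[f_1f_2]\le C\|f_1\|_n\|f_2\|_n$. For $\phi=R_\la f$, the lemma implies
\begin{gather}
|\phi|\le C\bigl(w+(\ka\mu)^{-1}\bigr)|f|_W,\label{r1}\\
|\nabla_\la\phi|+(w+\langle y\rangle^{-1})|\phi|\le C\mu^{-1/2}W|f|_W .\label{r2}
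\end{gather}
It also shows that $|\phi|\le CW$ if $|f|\le W^2$. Interior elliptic estimates, applied to $\phi$ and to $\phi-\phi(y)$ on $B(y,2)$, now give
\begin{gather}
\|\phi\|_{n+2}\le C\bigl(\|f\|_n+\mu^{-1}|f|_W\bigr),\qquad\|\phi\|_{n+2}\le C[f],\label{r3}\\
\|\nabla\phi\|_n\le C\bigl(\|\LL\phi\|_n+|\nabla\phi|_W+|\langle y\rangle^{-1}\phi|_W\bigr).\label{r4}
\end{gather}

\subsection{Laplace integrals}

For $v=\alpha+i\beta$, write $\PP(v)=\PP_0v-N(v)-ih$, where
\begin{align*}
\PP_0v&=\p_sv-(\nu+i)\LL v+\BB v+iq^2\tau^2\alpha,\\
N(v)&=(\nu+i)\nabla v\cdot\nabla v-i(\tau\alpha)^2E(\alpha),
\end{align*}
and $E(\alpha)=q^2(e^{4\alpha}-1-4\alpha)/(4\alpha^2)$ is entire. With $\phi=\beta-\nu\alpha$, the equation $\PP_0v=F_1+iF_2$ is the real system
\begin{equation}\label{sys}
\begin{aligned}
\p_s\alpha+\BB\alpha+\LL\phi&=F_1,\\
\p_s\beta+\BB\beta+q^2\tau^2\alpha-(1+\nu^2)\LL\alpha-\nu\LL\phi&=F_2 .
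\end{aligned}
\end{equation}
We complexify this system and $N$. Complex terms will occur in conjugate pairs, so that their sums are real.

Fix $L>0$; constants may depend on $L$ and $n$. A function is \emph{negligible} if its norm $\|\cdot\|_n$ is $O(\tau^Ce^{-L\tau})$ for $\tau\ge1$. We say that $f$ has \emph{type} $(\la_0,\varsigma)$ and \emph{density} $\hat f$ if, up to a negligible term,
$$f=\tau^{-\varsigma}\int_0^Le^{-\la\tau}\hat f(p)\,dp,\qquad\la=\la_0+p .$$
Types will range over bounded sets with $\Re\la_0\ge0$. Under multiplication, types are added and densities are convolved.

Given a type, a continuous density $\hat F=(\hat F_1,\hat F_2)$, and a function $P_0$, consider the following system, in which $'=\p_p$ and $\hat\beta=\hat\phi+\nu\hat\alpha$:
\begin{equation}\label{borel}
\begin{aligned}
q\hat\alpha'&=P-\la\hat\beta,\qquad\hat\alpha(0)=0,\quad P(0)=P_0,\\
qP'&=(1+\nu^2)\LL\hat\alpha+\nu\LL\hat\phi-(\BB+q\varsigma)\hat\beta+\hat F_2,\\
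\hat\phi&=R_\la(g-\hat F_1),\qquad g:=\la P+(q+q\varsigma-\nu\la^2+\BB)\hat\alpha .
\end{aligned}
\end{equation}
For fixed $\ka$, it is a bounded perturbation of the wave equation for $(\hat\alpha,P)\in H^{n+1}\times H^n$, so it has a unique solution. Since $\p_s=-q\tau\p_\tau$, integration by parts shows that the integrals with densities $\hat\alpha,\hat\beta$ solve \eqref{sys}, with right-hand sides of densities $\hat F_1$ and $\hat F_2+qP_0\delta_0$. The density of $\tau\alpha$ is $\hat\alpha'$.

For $\Re\la>0$, the inequality $\Re k>\nu$ is equivalent to
\begin{equation}\label{region}
\Re\la>H(|\Im\la|),\qquad H(r)=\nu r/\sqrt{\nu^2+r^2}.
\end{equation}
We need estimates uniform in $\ka$ for three kinds of types.
\begin{enumerate}
\item[(I)] $\la_0=\varsigma=0$.
\item[(II)] $\la_0$ lies in a fixed compact subset of the region \eqref{region}.
\item[(III)] For a real $\xi$ close to $1$,
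$$\la_0=\sqrt{-\xi^2-2i\nu\xi},\qquad\varsigma=\varpi/q-1/2,\qquad\varpi:=-\nu\xi^2+2i\xi .$$
\end{enumerate}
In case (III), $k(\la_0)=\nu-i\xi$, so $\la_0$ is on the boundary of \eqref{region}. Both $\la$ and $k$ lie in the open fourth quadrant. Hence $\p_p\Re k=\Re(\la/k)\ge c$, and $\mu\ge cp$. In case (I), $\mu$ is comparable to $p^2+\ka^{-1}$. Put
$$Y(p)=\sup_{[0,p]}\bigl(\|\hat\alpha\|_{n+1}+\|P\|_n\bigr),\qquad Z(p)=\|\nabla\hat\phi\|_n+|\la|\,\|\hat\phi\|_{n+1}.$$

\begin{lemma}\label{L:borel}
Let $M(p)=\sup_{[0,p]}[\hat F]$ in cases (I) and (III), and $M(p)=\sup_{[0,p]}\|\hat F\|_n$ in case (II). If $\la_0P_0=0$, then
\begin{equation}\label{b1}
Y(p)+Z(p)\le C\bigl(\|P_0\|_n+M(p)\bigr).
\end{equation}
In case (III), if instead $\|P_0\|_n+\sup\|\hat F\|_n\le\ka^{-1/2}$, then
\begin{equation}\label{b2}
Y(p)\le C,\qquad Z(p)\le Cp^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. Reduction to an estimate for $g$.} We have $\|g\|_n\le CY$ and $\LL\hat\phi=\la^2\hat\phi-g+\hat F_1$. Finite propagation speed for the wave equation gives
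\begin{equation}\label{wave}
Y(p)\le C\|P_0\|_n+C\int_0^p\bigl(Y+Z+\|\hat F\|_n\bigr).
\end{equation}
So \eqref{b1} follows once we show that $Z\le C(Y+M)$. In case (II), this is \eqref{r3}. In the other cases, \eqref{r1}--\eqref{r4} give $Z\le C(Y+M+|g|_W/p)$, and it remains to prove
\begin{equation}\label{g}
|g(p)|_W\le Cp\,\bigl(Y(p)+M(p)\bigr).
\end{equation}
We have $g(0)=\la_0P_0$. Differentiating $g$ and using \eqref{borel}, we find
\begin{equation}\label{g'}
qg'=\la\bigl(2\nu\la^2-2\BB-q(1+2\varsigma)\bigr)\hat\phi+O\bigl(Y+\|\hat F\|_n\bigr)
\end{equation}
in the norm $|\cdot|_W$. Here we used the embedding of $H^{n-1}$ into $L^\infty$.

{\it Step 2. Case (I).} By \eqref{r1}--\eqref{r3}, Eq.~\eqref{g'} becomes
$$g'+pR_pg=O(Y+M).$$
The propagator of the left-hand side from $p_1$ to $p$ is $\bigl(1-(p^2-p_1^2)R_p\bigr)^{1/2}$. The operator $R_p$ preserves positivity, and it satisfies $p^2R_p1\le1$ and $R_pw\le Cw$. So $p^2R_p$ has norm at most one for $|\cdot|_W$ when $p\le c$. By the binomial series, the propagator then has norm at most two. This gives \eqref{g} for $p\le c$, and for $p\ge c$ it is trivial.

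{\it Step 3. Case (III).} We have
$$\BB=2(1+\nu^2)\bigl(\nabla\theta\cdot\nabla_\la+(k-\nu)|\nabla\theta|^2\bigr).$$
The choice of $\varsigma$ makes $2\nu\la^2-4(1+\nu^2)(k-\nu)-q(1+2\varsigma)$ vanish at $p=0$. By \eqref{theta}, \eqref{r1}, and \eqref{r2}, the operator acting on $\hat\phi$ in \eqref{g'}, composed with $R_\la$, therefore has norm $O(\mu^{-1/2})$ for $|\cdot|_W$. Estimating $R_\la\hat F_1$ by \eqref{r3}, we obtain
$$|g'|_W\le Cp^{-1/2}|g|_W+C(Y+M).$$
Gronwall's inequality gives \eqref{g}.

Under the hypothesis of \eqref{b2}, the same operator bound gives $|g'|_W\le Cp^{-1/2}(|g|_W+\ka^{-1/2})+CY$. Hence $|g|_W\le C(\ka^{-1/2}+pY)$. By \eqref{r3},
$$Z\le C(Y+\ka^{-1/2}\mu^{-1})\le C(Y+p^{-1/2}),$$
and \eqref{wave} completes the proof.
\end{proof}

\subsection{The unstable perturbation}

Fix a target of the form
\begin{equation}\label{target}
u_1(x)=\chi_0(x)|x|^{-i/\nu}\sum_je^{il_j|x|}\,\mathcal Y_j(x/|x|),\qquad x\in(-\pi,\pi)^3,
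\end{equation}
where the sum is finite, $l_j\in\R$, and the $\mathcal Y_j$ are complex spherical harmonics. Consider one term $(l,\mathcal Y)$, and use the notation of (III) with $\xi=1+l/\ka$. Separation of variables gives a solution of $\Delta\Psi=(\nu-i\xi)^2\Psi$ in $\R^3\setminus\{0\}$ of the form
$$\Psi=\mathcal Y(y/|y|)\,|y|^{-1}e^{-(\nu-i\xi)|y|}\bigl(1+O(|y|^{-1})\bigr),$$
whose last factor is a polynomial in $|y|^{-1}$. Put
$$\varphi=\chi_0(y/\ka)\,\psi^{-1}\sum_{m\in\Gamma}\Psi(\cdot-m).$$
Then $(\LL-\la_0^2)\varphi$ is localised and is $O(\ka^{-1})$. By \eqref{images}, the following hold in $Q$, with all derivatives:
\begin{equation}\label{phi}
\varphi=\chi_0(y/\ka)\,\mathcal Y(y/|y|)e^{i\xi|y|}+O(W),\qquad\BB\varphi=-2i(1+\nu^2)\xi\varphi+O(W).
\end{equation}
Up to these errors, the pair $(\alpha,\beta)=(a\varphi,b\varphi)$ solves the homogeneous system \eqref{sys} if
$$\p_sa=\varpi a-\la_0^2b,\qquad\p_sb=\varpi b+(\la_0^2-q^2\tau^2)a .$$
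This reduces to the modified Bessel equation. We take the solution that decays as $\tau\to\infty$:
$$a=c_\ka\tau^{-\varpi/q}K_\vartheta(\la_0\tau),\qquad b=\la_0^{-2}(\varpi a-\p_sa),\qquad\vartheta=i\la_0^2/q .$$
The order $\vartheta$ is close to $1-i/(2\nu)$. Thus
$$K_\vartheta(r)=\tfrac12\Gamma(\vartheta)(r/2)^{-\vartheta}(1+O(r))\quad\text{as }r\to0,$$
where $\Gamma(\vartheta)\ne0$ is Euler's function, and this expansion can be differentiated. Moreover, $\varpi+q\vartheta=(\nu+i)(1-l^2\ka^{-2})$. So we can choose bounded constants $c_\ka$ such that, for bounded $\tau$,
\begin{equation}\label{out}
\begin{aligned}
Ae^{i\Theta}(a+ib)&=\ka^{i/\nu}e^{-(\gamma+(\nu+i)l^2)s/\ka^2}+O(\tau),\\
A(a-ib)&=O(\tau).
\end{aligned}
\end{equation}
We also use the classical formula (see \cite[7.522]{GR})
$$K_\vartheta(\la_0\tau)=\Bigl(\frac{\pi\tau}{2\la_0}\Bigr)^{1/2}\int_0^\infty e^{-(\la_0+p)\tau}\,{}_2F_1\Bigl(\tfrac12+\vartheta,\tfrac12-\vartheta;1;-\frac p{2\la_0}\Bigr)dp .$$
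It shows that the scalar functions $a$, $\tau a$, and $b$ have type (III). Their densities are smooth, apart from an atom at $p=0$ for $\tau a$ and $b$. Let $v_\circ$ be the sum, over the terms of \eqref{target}, of
$$2\Re(a\varphi)+2i\Re(b\varphi)=(a+ib)\varphi+\overline{(a-ib)\varphi}.$$

\begin{proposition}\label{P:anc}
There is $\tau_0\ge1$ such that, for all large $\ka$, the above profile has a descending trajectory, defined for $\tau\ge\tau_0$, with
\begin{equation}\label{anc}
|v-\ka^{-1/2}v_\circ|\le C(w+\ka^{-1}\log\ka)\quad\text{at }\tau=\tau_0 .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. The unperturbed solution.} We solve \eqref{borel} in case (I), with $P_0=h/q$ and with $\hat F$ equal to the density of $N(v)$. This density is an entire convolution series in $\nabla\hat v$, $\hat\alpha'$, and $\hat\alpha$, with no constant or linear term. For the unknown $(\nabla\hat v,\hat\alpha')$, use the norm
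$$\int_0^{L+1}e^{-Bp}\sup_{[0,p]}\|\cdot\|_n\,dp .$$
It is submultiplicative under convolution, with a constant independent of $B$. By \eqref{b1} on $[0,L+1]$, the solution operator is bounded uniformly in $B$, and the contribution of $P_0$ is $O(1/B)$. For large $B$, the contraction principle gives a solution with $Y+Z\le C$ on $[0,L]$. By uniqueness, it does not depend on $n$.

Let $v_0$ be the corresponding Laplace integral. Then $\PP(v_0)$ is negligible. By \eqref{g} and \eqref{r1},
$$|v_0|\le CW+C\int_0^L\frac{p\,dp}{1+\ka p^2}\le C(w+\ka^{-1}\log\ka).$$
Put $\PP_1=\PP_0-N'(v_0)$. The density of $N'(v_0)v$ at $p$ has norm $[\,\cdot\,]$ at most $C\int_0^p(Y+Z)$, where $Y,Z$ refer to $v$. By Gronwall's inequality, \eqref{b1} therefore also holds for the equation $\PP_1v=F$.

{\it Step 2. The linear term.} By \eqref{phi}, the function $\PP_1v_\circ$ is the sum of a smooth localised function and of terms of type (III) and their conjugates. The densities of these terms are bounded in $\|\cdot\|_n$, apart from a bounded atom in the second component. Use \eqref{b2} to solve $\PP_0v'=-\ka^{-1/2}\PP_1v_\circ$ with the localised part omitted. The densities of $N'(v_0)v'$ are bounded in $[\,\cdot\,]$, so \eqref{b1} allows us to solve $\PP_1v''=N'(v_0)v'$. Put
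$$v_1=\ka^{-1/2}v_\circ+v'+v''.$$
Then $\PP_1v_1$ is localised up to a negligible term, and $v'+v''=O(W)$.

{\it Step 3. Higher terms.} For $j\ge2$, we solve successively
$$\PP_1v_j=\sum_{r\ge2}\ \sum_{\substack{j_1+\dots+j_r=j\\ j_1,\dots,j_r\ge1}}\frac1{r!}N^{(r)}(v_0)(v_{j_1},\dots,v_{j_r}).$$
Each product has at least two factors of size $O(\ka^{-1/2}+W)$, so it is $O(W)$. Its density is an atom at zero plus an integrable function. It becomes continuous and bounded after integration by parts, which lowers $\varsigma$ by one.

The exponent $\la_0$ of such a product is a sum of $j$ exponents of type (III) or their conjugates. Let $r_1>0$ be the value of $|\Im\la_0|$ in (III) for $\xi=1$. As $\ka\to\infty$, the real part of the sum tends to $jH(r_1)$, and its imaginary part has modulus at most $jr_1+o(1)$. Since $H(jr_1)<jH(r_1)$, we are in case (II). Thus $v_j$ exists and is $O(W)$.

Stop at an index $j_*$ with $j_*H(r_1)>L$, and put $\tilde v=v_0+\dots+v_{j_*}$. By Taylor's formula, $\PP(\tilde v)$ is the sum of a smooth localised function and a negligible function $\rr$.

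{\it Step 4. An exact solution.} Take $n=3$, and for $z=\alpha+i\beta$ put $\|z\|_*=\tau\|\alpha\|_3+\|z\|_4$. If $\PP_0z=F$ and $z$ vanishes for large $\tau$, then
\begin{equation}\label{crude}
\|z(\tau)\|_*^2\le C_0\int_\tau^\infty e^{C_0(\tau'-\tau)}\|F(\tau')\|_3^2\,d\tau',\qquad\tau\ge1,
\end{equation}
with $C_0$ independent of $L$. To see this, take $\Phi=\exp(-\nu\sqrt{1+|y-y_0|^2})$ and
$$I=\sum_{|j|\le3}\int_{\R^3}\Phi\bigl(q^2\tau^2|\p^j\alpha|^2+|\nabla\p^jz|^2+|\p^jz|^2\bigr).$$
In $\p_sI$, the terms $\tau^2\Phi\,\nabla\p^j\alpha\cdot\nabla\p^j\beta$ cancel, and the viscosity absorbs the derivatives of highest order. This leaves $\p_sI\le C\tau(I+W(y_0)^2\|F\|_3^2)$. Since $d\tau=-q\tau\,ds$, we obtain \eqref{crude}. By approximation, $\PP_0$ has a right inverse satisfying \eqref{crude} on functions $F=O(e^{-L\tau/2})$, provided that $L>C_0$.

For $\tau\ge\tau_0(L)$, the functions $\nabla\tilde v$ and $\tau\Re\tilde v$ have $H^3$-norm at most one on all unit balls. So the map $z\mapsto N(\tilde v+z)-N(\tilde v)$ is Lipschitz from the unit ball of $\|\cdot\|_*$ to $\|\cdot\|_3$, with a constant $C_1$ independent of $L$. Now fix $L>C_0+4C_0C_1^2$, and then take $\tau_0$ large. The equation
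$$\PP_0z=N(\tilde v+z)-N(\tilde v)-\rr$$
is solved by contraction in the unit ball for the norm $\sup_{\tau\ge\tau_0}e^{L\tau/2}\|z\|_*$. The function $v=\tilde v+z$ satisfies \eqref{anc}, and $\PP(v)$ is smooth and localised.

{\it Step 5. Behaviour as $\tau\to\infty$.} In this step $\ka$ is fixed. Let $V$ be the approximate solution. Since $v-v_0$ is exponentially small, it suffices to compare $v_0$ with $V$. Let $\mathcal S^j$ be the class of functions that are $O(\tau^{-j})$ with all their derivatives in $(s,y)$. We have $v_0,V\in\mathcal S^1$, and $\PP(v_0)-\PP(V)$ belongs to every $\mathcal S^j$.

Suppose that $v_0-V\in\mathcal S^j$. The imaginary part of \eqref{P} gives $\Re(v_0-V)\in\mathcal S^{j+2}$. The real part then gives $\LL\Im(v_0-V)\in\mathcal S^{j+1}$. As $\LL$ is invertible, $v_0-V\in\mathcal S^{j+1}$. By induction, $v_0-V=O(\La^{-\infty})$.
\end{proof}

\section{Free evolution and proof of the theorems}\label{S5}

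Let $s_0$ correspond to $\tau_0$; it is bounded in $\ka$. Let $U(s)$, $s\ge s_0$, be the solution of the rescaled \emph{unforced} equation that starts from the endpoint of the trajectory in Proposition~\ref{P:anc}. Put
$$U_0=Ae^{i\Theta+i\theta},\qquad U_1=U_0(1+\ka^{-1/2}v_\circ).$$
We have $U_0=O(e^{-\nu s})$, and $U_0v_\circ$ is bounded by \eqref{out}. Let $\mathcal G$ denote the left-hand side of the rescaled equation. From \eqref{theta}, \eqref{phi}, and \eqref{anc} we get
\begin{gather}
|\mathcal G(U_0)|\le Ce^{-\nu s}(w+\langle y\rangle^{-1}),\qquad|\mathcal G(U_1)|\le C(w+\langle y\rangle^{-1}),\label{resid}\\
|U(s_0)-U_1(s_0)|\le C(w+\ka^{-1}\log\ka).\label{init}
\end{gather}
Near the faces of $Q$ these errors are of order one. We have to show that they disappear.

\subsection{Decay of the errors}

We regard solutions as periodic functions on $\R^3$ and use the weights $\Phi_r=\exp(-\sqrt{1+|y-y_0|^2/r^2})$.

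\begin{lemma}\label{L:smooth}
Let $u$ be a smooth solution of the unforced equation, with any period and any $\gamma\ge0$. If $\|u(0)\|_{L^2(B(y_0,1))}\le M\le M_0$ for all $y_0$, then $\|u(1)\|_{L^\infty}\le C(\nu,M_0)M$.
\end{lemma}

\begin{proof}
The nonlinearity does not contribute to the local mass balance, so $\int\Phi_1|u|^2\le CM^2$ on $[0,1]$. Put
$$I=\int\Phi_1e(u),\qquad I_1=\int\Phi_1\bigl(|\Delta u|^2+|\nabla|u|^3|^2\bigr).$$
By \eqref{locen}, $I'+cI_1\le CI$. Integration by parts gives $\int\Phi_1|\nabla u|^2\le C(1+I_1)^{1/2}$. On unit cubes, we use $\int|u|^6\le(\int|u|^2)^{3/4}(\int|u|^{18})^{1/4}$ and Sobolev's inequality for $|u|^3$. Summation gives $\int\Phi_1|u|^6\le C(I+I_1)^{3/4}$. Hence $I^{4/3}\le C(1+I_1)$. It follows that $\sup_{[1/4,1]}I+\int_{1/4}^1I_1\le C$.

By Agmon's inequality, $m(t)=\|u(t)\|_{L^\infty(B(y_0,2))}$ is bounded in $L^4(1/4,1)$. Choose $t_1\in(1/4,1/2)$ with $m(t_1)\le C$. Let $\Xi$ be a cut-off supported in $B(y_0,2)$ and equal to one on $B(y_0,1)$. Duhamel's formula gives
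\begin{equation}\label{duh}
\|\Xi u(t)\|_{L^\infty}\le C+C\int_{t_1}^t\Bigl(\frac{m(t')}{\sqrt{t-t'}}+m(t')^4\|\Xi u(t')\|_{L^\infty}\Bigr)dt'.
\end{equation}
By the inequalities of H\"older and Gronwall, $|u|\le C$ on $[1/2,1]\times\R^3$. There $u$ solves a linear equation with a bounded potential. The Gaussian bound for its propagator and the mass estimate give the result.
\end{proof}

\begin{lemma}\label{L:decay}
The functions $U$ are bounded uniformly in $\ka$ on bounded time intervals. For any $\delta>0$, there is $s_\delta$ such that
$$\|U(s)\|_{L^\infty}^4\le\delta/s\quad\text{for }s_\delta\le s\le\ka^2/s_\delta .$$
\end{lemma}

\begin{proof}
The first assertion follows from local theory near $s_0$, and afterwards from the local mass balance and a rescaling of Lemma~\ref{L:smooth}.

{\it Step 1. A mass inequality.} Estimate \eqref{locen} with the weight $\Phi_{\sqrt s}$ gives $\int_{B(y_0,1)}|U(s)|^6\le Cs^{3/2}$ for $s\ge1$. Put $\tilde U=U-U_0$, and let $\Xi$ be an exponentially decaying Lipschitz weight. In the balance for $\int\Xi^2|\tilde U|^2$, the nonlinearity contributes at most $Ce^{-\nu s}\int\Xi^2(|\tilde U|^2+|\tilde U|^5)$. The inequalities of H\"older and Sobolev on unit cubes give
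$$\int\Xi^2|\tilde U|^5\le Cs^{3/4}\|\Xi\tilde U\|_{H^1(\R^3)}^2 .$$
For large $s$ the resulting gradient term is absorbed by the viscosity, and for bounded $s$ we use the first assertion. With \eqref{resid}, we obtain
\begin{multline}\label{mass}
\frac d{ds}\int\Xi^2|\tilde U|^2+\frac\nu2\int\Xi^2|\nabla\tilde U|^2\\
\le C\int|\nabla\Xi|^2|\tilde U|^2+Ce^{-\nu s/2}\int\Xi^2\bigl(|\tilde U|^2+w^2+\langle y\rangle^{-2}\bigr).
\end{multline}

{\it Step 2. The mass per unit area becomes small.} Let $2\le r\le\ka$ and $F=\Phi_r^{1/2}\tilde U$. We have
$$|\tilde U(s_0)|^2\le C(w^2+\ka^{-1}),\qquad\int\Phi_rw\le Cr^2,\qquad\int\Phi_r\langle y\rangle^{-2}\le Cr .$$
So \eqref{mass} with $\Xi=\Phi_r^{1/2}$ gives
$$\sup_{s\le r^2}\|F\|_{L^2}^2+\int_{s_0}^{r^2}\|\nabla F\|_{L^2}^2\,ds\le Cr^2 .$$
Hence there is $s_*\in[r,r^2]$ with $s_*\|\nabla F(s_*)\|_{L^2}^2\le Cr^2/\log r$. Let $\ell=B\sqrt{s_*}$, where $B\ge1$. The one-dimensional Sobolev inequality, applied on periods in the directions normal to the faces, gives at time $s_*$
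$$\int_{d\le\ell}|F|^2\le C\ell\bigl(\|F\|_{L^2}\|\nabla F\|_{L^2}+\ka^{-1}\|F\|_{L^2}^2\bigr)\le CBr^2\Bigl(\frac1{\sqrt{\log r}}+\frac r\ka\Bigr).$$
Next, take $\Xi=\Phi_r^{1/2}\min(1,d/\ell)$ in \eqref{mass}. Since $|\nabla\Xi|^2\le Cr^{-2}\Xi^2+C\ell^{-2}\Phi_r$, we get
$$\int_{d\ge\ell}|F(s_*)|^2\le Cr^2\bigl(B^{-2}+r^{-1}+r/\ka\bigr).$$
Given $\e>0$, choose first $B$, and then $r$ and $\ka/r$, large enough that $\|F(s_*)\|_{L^2}^2\le\e r^2$. Applying \eqref{mass} on $[s_*,r^2]$ and using the decay of $U_0$, we find that $\int_{B(y_0,r)}|U(r^2)|^2\le C\e r^2$ for all $y_0$.

Lemma~\ref{L:smooth}, applied to $r^{1/2}U(r^2(1+t),ry)$, now gives $\|U(2r^2)\|_{L^\infty}^4\le C\e^2r^{-2}$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem B(ii)]
The growing solution is that of Proposition~\ref{P:up}, with $\sigma_+=\sigma$ and $A(0)$ large. Let $u_0\in\UU$, and let $u_1$ be of the form \eqref{target}. By Propositions~\ref{P:down} and~\ref{P:anc}, all values of the unforced solution
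$$u^\ka(t,x)=\ka^{1/2}U(s_\ka+\ka^2t,\ka x),\qquad s_\ka=\log^2\ka,\quad t\ge0,$$
belong to $\RR(u_0)$.

The linear semigroup is uniformly bounded on $L^1$. So, when $U$ is compared in $L^1$ with another function by Gronwall's inequality, it contributes a factor $\exp(C\int\|U\|_{L^\infty}^4ds)$. By Lemma~\ref{L:decay}, this factor is $O(\ka^{1/10})$ on $[s_0,s_\ka+t_1\ka^2]$ if $t_1>0$ is small.

The mean values of $w$ and $\langle y\rangle^{-1}$ over $Q$ are $O(\ka^{-1})$. Hence \eqref{resid} and \eqref{init} show that the mean value of $|U-U_1|$ at time $s_\ka$ is $O(\ka^{-9/10}\log^2\ka)$. On the other hand, $e^{i\theta}=e^{-i|y|}|y|^{-i/\nu}+O(w)$ for $y\in Q$ with $|y|\ge1$. By \eqref{phi} and \eqref{out},
$$\ka^{1/2}U_1(s_\ka,\ka x)=u_1(x)+O(W(\ka x)).$$
Thus $\|u^\ka(0)-u_1\|_{L^1}\le C\ka^{-1/3}$. A second comparison gives
$$\|u^\ka(t)-S_tu_1\|_{L^1}\le C\ka^{-1/3+1/10},\qquad0<t\le t_1 .$$
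By Lemma~\ref{L:decay}, the $u^\ka$ are uniformly bounded on $[t/2,t]$. Parabolic regularity then gives convergence in $H^3$. Therefore $S_tu_1\in\RR(u_0)$ for $0<t\le t_1$, and hence for all $t>0$.

Let $u\in H^3$. By the Stone--Weierstrass theorem, $\chi_0u$ is a uniform limit of functions \eqref{target}. So $S_t(\chi_0u)\in\RR(u_0)$, and letting $t\to0$ gives $\chi_0u\in\RR(u_0)$. Since $(1-\chi_0)u$ is localised, Proposition~\ref{P:red} gives $u\in\RR(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The preceding proof uses only admissible forces and localised jumps, so we may replace $\omega$ by a small ball contained in it. By Proposition~\ref{P:up}, there is an open set $\UU$, containing a positive constant, such that $\RR(u)=H^3$ for all $u\in\UU$ and all $\gamma\in[0,\la_D/(3\nu)]$.

For $\gamma=0$, the result follows from Proposition~\ref{P:const} and \eqref{trans}. In particular, for $\gamma=0$ some control steers $0$ into $\UU$. By continuity, the same control does so for all $\gamma$ below some $\gamma_0\in(0,\la_D/(3\nu))$. Then $\RR(0)=H^3$, and $0\in\RR(u_0)$ for every $u_0$ by Proposition~\ref{P:const}.
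\end{proof}

\begin{proof}[Proof of Corollary C]
The support of $\mu_b$ is closed, and it is invariant under the time-one map for every control in the support of the noise. The zero control is one of these, and unforced solutions tend to zero in $H^1$. So $0\in\operatorname{supp}\mu_b$. Let $\gamma<\gamma_0$. By Theorem~A, any given non-empty open set is reached from $0$. After waiting at zero, we may assume that this happens at an integer time. By continuity, the control may be taken to be a finite Haar sum. Such a sum lies in the support of the noise $b\eta$ for all large $b$, which proves the first assertion.

For the second, apply \eqref{bound} with $\sigma<0$ to the solution issued from zero, and use the convergence of its law to $\mu_b$.
\end{proof}

\end{document}
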